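\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ra}{\longrightarrow}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hess}{Hess}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\title{Severi Varieties on Arbitrary Surfaces in the Linear Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a complex smooth projective surface, and consider integral curves on $S$ of degree $d$ and geometric genus $g$ whose classes stay away from the boundary of the ample cone.
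We prove a structure theorem for all components of this family as soon as $g$ exceeds a constant multiple of $d$.
Either the component has the expected dimension and its general member is nodal, or it is swept out by subfamilies of codimension $O(d^2/g)$ which lift to covers of $S$ that are almost unramified along the curves.
In the absence of such covers, all pencils of degree up to a constant multiple of $g$ on the general normalization come from $S$.
We also construct superabundant components, of genus as large as a constant multiple of $d^{3/2}$, which do not come from any single cover.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

\subsection{Main results}
Let $S$ be a complex smooth projective surface with canonical class $K$ and a very ample class $H$.
G\"ottsche's conjecture, proved by Tzeng \cite{Tz} and by Kool, Shende and Thomas \cite{KST}, counts the curves of degree $d$ on $S$ with $\delta$ nodes when $\delta$ is at most a constant multiple of $d$.
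A curve of degree $d$ has room for a number of nodes of order $d^2$.
Over most of this range one has to settle a prior question: do the curves of given geometric genus move in a family of the expected dimension, and are they nodal?

Fix $\varepsilon>0$. We call a curve $C$ of degree $d=H\cdot C$ \emph{positive} if $C-\varepsilon dH$ is nef.
For $\varepsilon=1/H^2$ this includes every curve numerically equivalent to a multiple of $H$.
Throughout, $W$ is an irreducible component of the reduced locus, in the Hilbert scheme of $S$, of integral positive curves of degree $d$ and geometric genus $g$.
We write $C$ for its general member, $f\colon X\to S$ for the normalization map of $C$, and
$$L=\cO_S(C),\qquad \delta=p_a(C)-g .$$
The \emph{expected dimension} of $W$ is
\begin{equation}\label{eq:exp}
g-1-K\cdot C+p_g(S),
\end{equation}
which equals $q(S)+\dim|L|-\delta$ for large $d$.

A \emph{cover} of $S$ is a generically finite morphism $\pi\colon S'\to S$ of degree at least two from a smooth projective surface.
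Its ramification divisor is denoted by $R_\pi$.
A subvariety $W'\subset W$ \emph{lifts} to $S'$ if its general member is the birational image of a curve $C'\subset S'$.

\begin{theo}\label{main}
There is a constant $c=c(S,H,\varepsilon)$ such that every component $W$ with $g\geq cd$ has one of the following properties.
\begin{enumerate}
\item[(a)] $W$ has the expected dimension, $C$ is nodal, and the nodes of $C$ impose independent conditions on $|L|$. In particular the Severi variety of $\delta$-nodal curves in $|L|$ is smooth of codimension $\delta$ at $C$.
\item[(b)] A dense subset of $W$ is a union of subvarieties $W'$, each of which lifts to a cover $\pi\colon S'\to S$, in such a way that
$$\operatorname{codim}_W W',\quad \deg\pi,\quad R_\pi\cdot C'\ \leq\ c\,d^2/g .$$
\end{enumerate}
\end{theo}

The theorem applies to all but $O(d)$ of the possible values of $\delta$.
If $S$ is of general type, then \eqref{eq:exp} is negative once $g/d$ is below a positive constant and $d$ is large, so that (a) cannot hold in any sublinear range.
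When $g$ is a fixed fraction of the arithmetic genus, the three numbers in (b) are bounded independently of $d$.

We call $W$ \emph{imprimitive} if (b) holds and \emph{primitive} otherwise.
The second result characterizes primitive components by the linear series on $X$.
A rational function $\varphi$ on $X$ is \emph{induced} if $\varphi=\Phi\circ f$ for a rational function $\Phi$ on $S$ whose polar divisor $F$ does not contain $C$ and satisfies $F\cdot C\leq 2\deg\varphi$.

\begin{theo}\label{pencils}
The constant $c$ can be chosen so that the following hold for $g\geq cd$.
\begin{enumerate}
\item If $W$ is primitive, every rational function of degree at most $g/c$ on $X$ is induced. If $W$ is imprimitive, some rational function of degree at most $cd$ on $X$ is not induced.
\item If $W$ is primitive, the nodes of $C$ impose independent conditions on $|L-jH|$ for all $0\leq j\leq g/(cd)$.
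\item Suppose that $W$ is primitive, $\delta>0$ and $p_g(S)>0$. Let $V$ be the component through $C$ of the Severi variety in $|L|$. Then the class in $CH_0(S)$ of the cycle of nodes is not constant on $V$, and every smooth projective model of $V$ carries a nonzero holomorphic $2$-form.
\end{enumerate}
\end{theo}

\subsection{Background}\label{history}
On $\PP^2$, the family of integral curves of given degree and genus has the expected dimension and a nodal general member, and it is irreducible by Harris \cite{Ha}.
Dedieu and Sernesi \cite{DS} asked on which surfaces a curve can be deformed to a nodal curve of the same genus.
They treated Hirzebruch, del Pezzo, K3, Enriques and abelian surfaces, but not surfaces of general type.
In their cases the normal bundle of $f$ is at least as positive as $\omega_X$.

When $K\cdot C>0$ the normal bundle is special, and its cohomology depends on the curve.
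Chiantini and Sernesi \cite{CS} used Bogomolov instability to prove that, for $K$ ample and $C\equiv pK$, the Severi variety is smooth of the expected dimension if $\delta<p(p-2)K^2/4$.
Flamini \cite{Fl} and Keilen \cite{Ke} extended this to other classes and other singularities.
These results concern every nodal curve, whereas ours concern the general member of each component.
On the other hand they stop at about $\delta=L^2/4$, which is half of the available range.
Beyond that point, Chiantini and Ciliberto \cite{CC} showed that a general surface in $\PP^3$ has a component of the expected dimension for every $\delta\leq\dim|L|$, and that it can also have components of larger dimension.

The fact that covers produce components of Severi varieties was exploited by Dedieu \cite{De} for rational self-maps of K3 surfaces.
Theorem \ref{main} is a converse: in the linear range, covers account for every failure of (a).
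For smooth curves, the extension of pencils of low degree to the surface is due to Serrano \cite{Se}.

\subsection{Moving covers}
One might hope that a component which violates (a) lifts, as a whole, to a single cover.
This is false, even when $g$ is far larger than $d$.

\begin{theo}\label{moving}
Suppose that $\chi(\cO_S)>0$ and that $S$ is fibred over a curve of positive genus.
There is a constant $k_0$ with the following property.
For every integer $k\geq k_0$ and every prime $a\geq k_0k$, there is a component $W$ of curves of class $akH$ and of genus $g\asymp ak^2$, whose dimension exceeds the expected one by at least $a/2$, and which lifts to no cover of $S$.
\end{theo}

Taking $a\asymp k$ gives $g\asymp d^{3/2}$.
Thus the covers in Theorem \ref{main}(b) must be allowed to vary with the curve.

We do not solve the Severi problem on $S$: we do not prove that there is only one primitive component of given class and genus.
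For the state of that problem, see Bruno and Lelli-Chiesa \cite{BLC}.
Nor do we determine which covers occur in (b) on a given surface.

\subsection{Approach}\label{approach}
If (a) fails, then $X$ carries a section of $f^*K$, possibly with a few poles, which does not come from $S$.
This gives a rational function $\varphi$ of degree $O(d)$ on $X$.
We regard the maps $(f,\varphi)$ as a family of curves in the threefold $S\times\PP^1$.

The normal bundle of such a curve has rank two, degree at most $2g+O(d)$, and at least $g-O(d)$ sections.
It is therefore almost extremal for Clifford's inequality.
Using Nagata's theorem on subbundles \cite{Na} and Castelnuovo's bound, we show that all but $O(d^2/g)$ of its sections lie in one line subbundle.
Hence the members of the family through $O(d^2/g)$ general points of the curve sweep out a surface in $S\times\PP^1$.
This surface is a cover of $S$, or the graph of a function $\Phi$.
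In the second case the Hodge index theorem bounds the degree of $\Phi$, and the original section extends to $S$ after all.

The step from line bundles to nodality is the usual one; see \cite{CH} and \cite{DS}.
Bounding a series of small Clifford index by Castelnuovo theory is also classical; compare \cite{CM}.

\subsection{Outline}
Section \ref{sec:series} collects estimates for linear series on $X$.
Section \ref{sec:lift} proves the lifting theorem, which relates covers to functions that are not induced.
Section \ref{sec:proofs} deduces Theorems \ref{main} and \ref{pencils}, and constructs the components of Theorem \ref{moving}.

\subsection{Notation and Convention}
\begin{enumerate}
\item We write $A\ll B$ if $A\leq \lambda B$ for a constant $\lambda$ depending only on $S$, $H$ and $\varepsilon$, and $A\asymp B$ if $A\ll B\ll A$. The constants $c_0,c_1,\dots$ depend on the same data. The constant $c$ is chosen last.
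\item We put $\kappa=K\cdot C$. Then $|\kappa|\ll d$ and $g\ll d^2$. We always assume that $g/d$ is large, and hence that $d$ is large.
\item Positivity is used through the inequalities
\begin{equation}\label{eq:pos}
C^2\geq\varepsilon d^2,\qquad \Gamma\cdot C\geq \varepsilon d\,(\Gamma\cdot H)\quad\text{for every effective divisor }\Gamma,
\end{equation}
and through Kodaira vanishing for $L-jH$ with $j$ bounded.
\item Line bundles are written additively. Pullbacks to $X$ are often omitted from the notation, and $N=\omega_X-K$.
\end{enumerate}

\section{Linear series on the normalization}\label{sec:series}

\subsection{Outline}
We first recall how the dimension of a family of curves is bounded by its normal bundle.
We then prove two estimates which hold because $X$ has a birational model of degree $d$ much smaller than $g$.
They bound the multiplicities of $C$ and the ramification of any cover to which a large subfamily lifts.

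\subsection{The characteristic map}
The higher cohomology of $L$ vanishes, so the Hilbert scheme is smooth at $C$ of dimension $q(S)+\dim|L|$.
The $\delta$-constant stratum in the versal deformation of a plane curve singularity has codimension equal to the $\delta$-invariant \cite{DH}. Therefore
\begin{equation}\label{eq:lower}
\dim W\geq g-1-\kappa+p_g(S).
\end{equation}
Over a dense open subset of $W$ the normalizations form a smooth family.
The following lemma goes back to Arbarello and Cornalba \cite{AC}.

\begin{lemm}\label{char}
Let $\cX\to B$ be a smooth family of projective curves over a variety, and let $u\colon\cX\to Y$ be a morphism to a smooth variety which is birational onto its image on each fibre.
Suppose that each image curve occurs for only finitely many $b\in B$.
Let $E_b$ be the normal sheaf of $u_b$ modulo torsion.
Then the characteristic map $T_bB\to H^0(E_b)$ is injective for general $b$.
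\end{lemm}

\begin{proof}
Otherwise its kernel contains a nonvanishing vector field on an open subset of $B$.
Over an integral curve of this vector field, $u$ has rank one at a general point. So the image of $u_b$ is constant along the integral curve, which is excluded.
\end{proof}

If $Y$ is a surface, the map $v\mapsto v\wedge du_b$ embeds $E_b$ in $\omega-K_Y$.
In particular, the tangent space $T$ of $W$ at $C$ is a subspace of $H^0(X,N)$, and its elements vanish wherever $df$ does.

Let $p$ be a singular point of $C$, and let $x\in X$ be a point over $p$.
After a generically finite base change, $p$ and all the points over it move with $C$.
A vector $\eta\in T$ then gives $p$ a velocity $\dot p\in T_pS$, and near $x$ we have
\begin{equation}\label{eq:velocity}
\eta=v\wedge df,\qquad v(x)=\dot p ,
\end{equation}
for a local section $v$ of $f^*T_S$.

\subsection{Lemmas}
Castelnuovo's bound \cite[III.2]{ACGH} says that a curve of genus $g$ with a birational map onto a nondegenerate curve of degree $m$ in $\PP^r$, $r\geq2$, satisfies
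\begin{equation}\label{eq:cast}
g\leq\sum_{i\geq1}\max\bigl(0,\;m-1-i(r-1)\bigr)\leq\frac{m^2}{2(r-1)}.
\end{equation}

\begin{lemm}\label{sections}
Every line bundle $M$ on $X$ satisfies $h^0(M)\leq 2+(\deg M+d)^2/2g$.
\end{lemm}

\begin{proof}
If $h^0(M)>0$, then $|M+H|$ is birational and $h^0(M)\leq h^0(M+H)$. Apply \eqref{eq:cast} to its moving part.
\end{proof}

For any line bundle $M$ on $X$ put $\Cliff M=\deg M-2h^0(M)+2$.
By Riemann--Roch and Clifford's theorem,
\begin{equation}\label{eq:cliff}
\begin{split}
&\Cliff(\omega_X-M)=\Cliff M,\\
&\Cliff M\geq\min(0,\,2g-\deg M)\quad\text{if }\deg M\geq0.
\end{split}
\end{equation}

\begin{lemm}\label{gap}
Let $s\geq d$ be an integer with $g>4s+1$. If $\deg M\leq g-1$ and $\Cliff M\leq s$, then $\deg M\leq 3s+4$.
\end{lemm}

\begin{proof}
Put $r=h^0(M)-1$, so that $\deg M\leq 2r+s$, and suppose that $\deg M>3s+4$.
Then $r\geq s+3$, and the moving part of $|M|$ has degree $m\leq 2r+s\leq 3r-3$.
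It maps $X$ onto a nondegenerate curve in $\PP^r$, which has degree at least $r$. So the map has degree one or two.

If the map is birational, only the terms $i=1,2$ contribute to \eqref{eq:cast}, and $g\leq (r+s)+(s+1)$.
Clifford's theorem gives $r\leq(g-1)/2$. Hence $g\leq 4s+1$, a contradiction.

If the map has degree two, let $X_0$ be the normalization of the image and $g_0$ its genus.
It carries a line bundle of degree $m/2<2r$ with at least $r+1$ sections.
This line bundle is nonspecial by Clifford's theorem, so $g_0\leq m/2-r\leq s/2$.
Since $f$ is birational, some ratio $\psi$ of sections of $H$ does not lie in $\CC(X_0)$.
Then $\CC(X)=\CC(X_0)(\psi)$ and $\deg\psi\leq d$.
The Castelnuovo--Severi inequality gives $g\leq 2g_0+d-1<2s$, again a contradiction.
\end{proof}

\begin{lemm}\label{mult}
The largest multiplicity $\mu$ of a point of $C$ satisfies $\mu\ll d^2/g$.
\end{lemm}

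\begin{proof}
Let $p$ be a singular point of multiplicity $\mu\leq d$, and let $D=f^{-1}(p)$, a divisor of degree $\mu$ on $X$.
On a branch of multiplicity $m$, the differential $df$ vanishes to order $m-1$.
By \eqref{eq:velocity}, the vectors $\eta\in T$ with $\dot p=0$ therefore vanish on $D$. Hence
$$g-1-\kappa\leq\dim W\leq 2+h^0(N-D)=2+(g-1-\kappa-\mu)+h^0(X,K+D).$$
So $\mu\leq 2+h^0(X,K+D)$. Now use Lemma \ref{sections} and $1\ll d^2/g$.
\end{proof}

In the next lemma $\pi$ is allowed to be birational.

\begin{lemm}\label{ramif}
Let $\pi\colon S'\to S$ be a generically finite morphism of smooth projective surfaces.
Suppose that a subvariety $W'\subset W$ of codimension at most $k\leq g/4$ lifts to $S'$, and let $C'$ be the lift of its general member. Then
$$R_\pi\cdot C'\ll d+k,\qquad R_\pi\cdot C'\ll k+\frac{(d+k)^2}{g},\qquad \deg\pi\ll\frac{d^2}{g}.$$
\end{lemm}

\begin{proof}
Put $\rho=R_\pi\cdot C'$, so that $K_{S'}\cdot C'=\kappa+\rho$. Let $X'$ be the normalization of $C'$.
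The lifts form a family of dimension $\dim W'$, and Lemma \ref{char} gives
\begin{equation}\label{eq:onS'}
g-1-\kappa-k\leq h^0(\omega_{X'}-K_{S'})=g-1-\kappa-\rho+h^0(X',K_{S'}).
\end{equation}
Either $\kappa+\rho<0$, or Clifford's theorem bounds the middle term by $g-(\kappa+\rho)/2$.
In both cases $\rho\ll d+k$.
Also \eqref{eq:onS'} gives $\rho\leq k+h^0(X',K_{S'})$, and Lemma \ref{sections}, which applies equally to $X'$, gives the second bound.

Finally $g/2\leq\dim W'\leq h^0(\cO_{C'}(C'))\leq C'^2+1$.
The Hodge index theorem gives $(\deg\pi)\,H^2\cdot C'^2\leq(\pi^*H\cdot C')^2=d^2$.
\end{proof}

\section{The lifting theorem}\label{sec:lift}

\subsection{Theorem}
\begin{defn}
The component $W$ is \emph{$k$-liftable} if the subvarieties of codimension at most $k$ which lift to some cover have dense union in $W$.
We let $e(W)$ be the smallest degree of a rational function on $X$ which is not induced, and $e(W)=\infty$ if there is none.
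\end{defn}

By \eqref{eq:pos}, the functions $\Phi$ needed to induce functions of bounded degree form a bounded family.
So being induced is a constructible condition on pairs $(C,\varphi)$ with $\deg\varphi$ bounded, and $e(W)$ is well defined.

The goal of this section is the following gap phenomenon.

\begin{theo}\label{lift}
There are constants $c_0$ and $c_2$ such that, for every sufficiently large $c$ and every $W$ with $g\geq cd$, the following are equivalent:
\begin{enumerate}
\item[(i)] $W$ is $(g/c)$-liftable;
\item[(ii)] $e(W)\leq g/c_0$;
\item[(iii)] $e(W)\leq c_2d$;
\item[(iv)] $W$ satisfies (b) of Theorem \ref{main}.
\end{enumerate}
\end{theo}

\subsection{From functions to covers}
\begin{lemm}\label{ranktwo}
Let $e\geq d$ be an integer with $g\geq 70e$. Let $E$ be a vector bundle of rank two on $X$ with
$$\deg E\leq 2g-2+3e,\qquad h^0(E)\geq g-e.$$
Put $l=\lfloor 2+(25e+4)^2/2g\rfloor$.
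Then the sections of $E$ which vanish at $l$ general points of $X$ span a subsheaf of rank at most one.
\end{lemm}

\begin{proof}
We may assume that $E$ is generically generated by its sections.
By Nagata's theorem \cite{Na}, every bundle of rank two on a curve of genus $g$ is an extension of line bundles
$$0\ra M\ra E\ra Q\ra0\qquad\text{with}\quad \deg Q-\deg M\leq g .$$
Here $\deg Q\geq0$, because $Q$ has a nonzero section.
If $\deg M<0$, then $h^0(Q)\geq g-e$ and $\deg Q<g$, which contradicts Clifford's theorem.
So $0\leq\deg M\leq 2g-2+3e$, and \eqref{eq:cliff} gives $\Cliff M\geq 2-3e$.
On the other hand
$$\Cliff M+\Cliff Q\leq\deg E-2h^0(E)+4\leq 5e+2 .$$
Hence $\Cliff Q\leq 8e$.

One of $Q$ and $\omega_X-Q$ has degree at most $g-1$. By Lemma \ref{gap} with $s=8e$, that one has degree at most $24e+4$.
But $2\deg Q\leq\deg E+g$, so
$$\deg(\omega_X-Q)\geq\frac{g-3e-2}{2}>24e+4 .$$
Therefore $\deg Q\leq 24e+4$, and Lemma \ref{sections} gives $h^0(Q)\leq l$.
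A section of $E$ which vanishes at $l$ general points maps to zero in $Q$, and so is a section of $M$.
\end{proof}

\begin{prop}\label{propA}
There is a constant $c_1$ such that, if $e$ is an integer with $c_1d\leq e\leq g/c_1$ and $e(W)\leq e$, then $W$ is $(c_1e^2/g)$-liftable.
\end{prop}

\begin{proof}
Take $c_1\geq70$ so large that $e\geq d+|\kappa|+1$.
There are a smooth variety $B$, a dominant quasi-finite map $B\to W$, and a family of functions $\varphi_b$ of degree at most $e$ on the family of normalizations $\cX\to B$, none of which is induced.
In particular no $\varphi_b$ is constant.
After shrinking $B$, the bound of Lemma \ref{mult} holds for all its members.

Put $Y=S\times\PP^1$ and $u=(f,\varphi)\colon\cX\to Y$.
The bundle $E_b$ of Lemma \ref{char} has rank two, and for general $b$
$$\deg E_b\leq 2g-2-\kappa+2\deg\varphi_b\leq 2g-2+3e,\qquad h^0(E_b)\geq\dim W\geq g-e .$$
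So Lemma \ref{ranktwo} applies, with $l\ll e^2/g$.

Let $\cX^l$ be the $l$-fold fibre product of $\cX$ over $B$, and let $\mathrm{ev}\colon\cX^l\to Y^l$ be the evaluation map.
Choose a dense open set $\Omega\subset\cX^l$ on which $\mathrm{ev}$ has constant rank, and such that the conclusion of Lemma \ref{ranktwo} holds for $E_b$ and $x_1,\dots,x_l$ whenever $(b,x_1,\dots,x_l)\in\Omega$.

Let $P$ be an irreducible component of a fibre of $\mathrm{ev}|_\Omega$.
Then $\dim P\geq\dim B+l-3l$, and $P\to B$ is quasi-finite.
So the closure $W_P$ of the image of $P$ in $W$ has codimension at most $2l$.
A tangent vector to $P$ gives a section of $E_b$ which vanishes at all the $x_i$, and these sections span a subsheaf of rank at most one.
It follows that $\cX\times_BP\to Y$ has rank at most two at a general point.
The closure of its image is thus an irreducible surface $S_P\subset S\times\PP^1$. It dominates $S$ because $\dim W_P>0$.

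We claim that $S_P\to S$ has degree at least two if $c_1$ is large.
Otherwise $S_P$ is the graph of a rational function $\Phi$ on $S$, and $\varphi_b=\Phi\circ f_b$ at the general point of $P$.
Let $F$ be the polar divisor of $\Phi$, and let $\pi\colon S'\to S$ be a sequence of blow-ups at points which resolves $\Phi$.
At the $i$-th centre, let $\nu_i$ be the multiplicity of the pencil and $m_i$ that of the strict transform of the general member $C_b$ of $W_P$. Then
$$\sum\nu_i^2=F^2,\qquad \deg\varphi_b=F\cdot C_b-\sum m_i\nu_i,\qquad R_\pi\cdot C_b'=\sum m_i .$$
Lemma \ref{ramif} gives $\sum m_i\ll d+l\ll e$, and Lemma \ref{mult} gives $m_i\ll d^2/g$.
Hence $\sum m_i^2\ll d^2e/g\leq d^2/c_1$.
By \eqref{eq:pos} we have $\sum m_i^2\leq C_b^2/4$ for large $c_1$.
The Cauchy--Schwarz inequality and the Hodge index theorem now give
$$\sum m_i\nu_i\leq\tfrac12\sqrt{C_b^2\cdot F^2}\leq\tfrac12\,F\cdot C_b .$$
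So $F\cdot C_b\leq2\deg\varphi_b$ and $\varphi_b$ is induced. This contradiction proves the claim.

Each $W_P$ therefore lifts to a cover, namely a resolution of $S_P$.
The varieties $P$ cover $\Omega$, so the $W_P$ have dense union. Finally $2l\leq c_1e^2/g$ for large $c_1$.
\end{proof}

\subsection{From covers to functions}
We use Reider's theorem \cite{Re} in the following form.
Let $M$ be a nef line bundle on a smooth projective surface $S'$ with $M^2\geq10$.
If $|K_{S'}+M|$ does not separate a subscheme of length two, then its support lies on an effective divisor $\Gamma$ with $M\cdot\Gamma\leq2$.

\begin{prop}\label{propB}
There are integers $c_2\geq c_1$ and $c_3$ such that, if $W$ is $k$-liftable and $d\leq k\leq g/c_3$, then $e(W)\leq c_2k$.
\end{prop}

\begin{proof}
Let $W'$ be a subvariety of codimension at most $k$ which lifts to a cover $\pi\colon S'\to S$.
By Reider's theorem $|K_{S'}+4\pi^*H|$ is birational.
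So some ratio $\Psi$ of two of its sections is not the pullback of a function on $S$.
By Lemma \ref{ramif}, the restriction of $\Psi$ to the general lifted curve has degree at most
$$(K_{S'}+4\pi^*H)\cdot C'\leq c_2k,$$
for a constant $c_2$ which does not depend on $W'$ or $\pi$.

Suppose that $e(W)>c_2k$.
Then all functions of degree at most $c_2k$ are induced for the members of a dense open subset of $W$, and we can choose $W'$ to meet this subset.
On the general member of $W'$, the function $\Psi$ then agrees with a function $\Phi$ from $S$.
By \eqref{eq:pos}, the polar divisor of $\Phi$ satisfies $F\cdot H\ll k/d$.

Restricting repeatedly to a hyperplane section shows that $h^0(F)\leq(F\cdot H+1)^2$.
So these functions $\Phi$ form a family of dimension $\ll(k/d)^2\ll k^2/g\leq g/c_3^2$.
For large $c_3$ this is less than $\dim W'$.
Hence the same $\Phi$ occurs for infinitely many members of $W'$, and $\Psi-\pi^*\Phi$ vanishes on infinitely many curves.
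Thus $\Psi=\pi^*\Phi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Choose $c_0>c_1c_2c_3$ and $c\geq c_0c_2$.

(i)$\Rightarrow$(ii). Apply Proposition \ref{propB} with $k=g/c$.

(ii)$\Rightarrow$(iii). Suppose that $e=e(W)$ satisfies $c_2d<e\leq g/c_0$.
By Proposition \ref{propA}, $W$ is $k$-liftable with $k=\max(d,\,c_1e^2/g)$, and $k\leq g/c_3$.
Proposition \ref{propB} then gives
$$e\leq\max\bigl(c_2d,\;c_1c_2\,e^2/g\bigr)<e,$$
which is absurd.

(iii)$\Rightarrow$(iv). By Proposition \ref{propA} with $e=c_2d$, the component is $k$-liftable with $k\ll d^2/g\leq d$.
Lemma \ref{ramif} gives $R_\pi\cdot C'\ll d^2/g$ and $\deg\pi\ll d^2/g$. So (b) holds if $c$ is large.

(iv)$\Rightarrow$(i). The inequality $g\geq cd$ is equivalent to $cd^2/g\leq g/c$.
\end{proof}

\section{Regularity theorems and examples}\label{sec:proofs}

\subsection{Outline}
By Theorem \ref{lift}, a primitive component satisfies $e(W)>g/c_0$.
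We deduce that the sections of $K+jH$ on $X$ come from $S$.
This gives Theorems \ref{main} and \ref{pencils}.
The last subsection proves Theorem \ref{moving} and is independent of the others.

\subsection{Proof of Theorem \ref{main}}

\begin{prop}\label{extend}
There is a constant $c_4$ with the following property.
Suppose that $e(W)>g/c_0$, and let $j\geq0$ satisfy $j+1\leq g/(c_4d)$.
Then for every effective divisor $D$ of degree at most three on $X$, the restriction map
$$H^0(S,K+jH)\ra H^0(X,K+jH+D)$$
is surjective.
\end{prop}

\begin{proof}
Fix $j_0$ such that $K+j_0H$ is very ample.
Let $\alpha$ be the ratio of a general section of $K+(j+j_0)H$ and a general section of $j_0H$.
For a nonzero $\sigma\in H^0(X,K+jH+D)$, the function $\varphi=\sigma/f^*\alpha$ has degree $\ll(j+1)d$.
If $c_4$ is large, this degree is at most $g/c_0$.
So $\varphi$ is induced by a function $\Phi$, whose polar divisor satisfies $F\cdot H\ll j+1$ by \eqref{eq:pos}.

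The rational section $\alpha\Phi$ of $K+jH$ restricts to $\sigma$.
Write its divisor as $\Gamma'-\Gamma$, with $\Gamma$ and $\Gamma'$ effective and without common components.
Neither contains $C$, and $\Gamma'\cdot H\ll j+1$. We must show that $\Gamma=0$.

We have $f^*\Gamma\leq f^*\Gamma'+D$, and therefore
$$\Gamma\cdot C\leq 3+\sum_{x\in X}\min\bigl(\ord_xf^*\Gamma,\ \ord_xf^*\Gamma'\bigr).$$
If $\Gamma$ and $\Gamma'$ meet at $p$ with intersection number $n_p$, the ideal generated by their equations contains $\mathfrak m_p^{n_p}$.
So the points over $p$ contribute at most $n_p\mu$ to the sum, with $\mu$ as in Lemma \ref{mult}.
A general projection to $\PP^2$ and B\'ezout's theorem show that $\sum n_p=\Gamma\cdot\Gamma'\leq(\Gamma\cdot H)(\Gamma'\cdot H)$.
Together with \eqref{eq:pos} this gives
$$\varepsilon d\,(\Gamma\cdot H)\leq 3+\mu\,(\Gamma'\cdot H)(\Gamma\cdot H).$$
Now $\mu\,(\Gamma'\cdot H)\ll(j+1)d^2/g\leq d/c_4$.
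For large $c_4$ we obtain $\varepsilon d\,(\Gamma\cdot H)\leq6$. Since $d$ is large, $\Gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $c\geq2c_4$ and suppose that (b) fails.
By Theorem \ref{lift}, Proposition \ref{extend} applies.
No canonical divisor contains $C$, because $d$ is large.
So the case $j=0$ and Riemann--Roch give
\begin{equation}\label{eq:sep}
h^0(N-D)=g-1-\kappa+p_g(S)-\deg D\qquad(D\geq0,\ \deg D\leq3).
\end{equation}
With \eqref{eq:lower} this shows that $W$ has the expected dimension and that $T=H^0(N)$.
It also shows that every effective divisor of degree at most three imposes independent conditions on $T$.

The elements of $T$ vanish wherever $df$ does, so $f$ is an immersion.
If three points of $X$ had the same image $p$, then by \eqref{eq:velocity} the two conditions $\dot p=0$ would force vanishing at all three.
If two branches at $p$ were tangent, the single condition that $\dot p$ lie on their tangent line would force vanishing at two points.
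Both contradict \eqref{eq:sep}. Hence $C$ is nodal.

Let $Z$ be the set of nodes. Adjunction gives an exact sequence
$$0\ra\cO_S(-jH)\ra\cI_Z(L-jH)\ra f_*(\omega_X-K-jH)\ra0 .$$
The coboundary map $H^1(X,\omega_X-K-jH)\to H^2(S,-jH)$ is Serre dual to the restriction map of Proposition \ref{extend} with $D=0$, so it is injective.
Also $H^1(S,-jH)=0$ for $j\geq1$ by Kodaira vanishing. Hence
\begin{equation}\label{eq:van}
H^1(\cI_Z(L-jH))=0\qquad\text{for }1\leq j\leq g/(c_4d)-1 .
\end{equation}
In particular $Z$ imposes independent conditions on $|L-H|$, and therefore on $|L|$. This is (a).
\end{proof}

\subsection{Proof of Theorem \ref{pencils}}
Part (1) follows from Theorem \ref{lift}.
Part (2) follows from \eqref{eq:van} and Theorem \ref{main}, since $c\geq 2c_4$.
For part (3) we need one more lemma.
We use Castelnuovo--Mumford regularity with respect to $H$ \cite[\S1.8]{La}, and write $\cG(s)$ for $\cG\otimes\cO_S(sH)$.
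Fix $t\geq0$ such that $\cO_S(s)$ has no higher cohomology for $s\geq t$, and put $b=2t+4$.

\begin{lemm}\label{wedge}
Let $Z\subset S$ be a finite set such that $\cF=\cI_Z(L-bH)$ is $0$-regular.
Then the elements $\bigl((dv\wedge dv')(z)\bigr)_{z\in Z}$, for $v,v'\in H^0(\cI_Z(L))$, span $\bigoplus_{z\in Z}(K+2L)|_z$.
\end{lemm}

\begin{proof}
Let $\cG$ be a $0$-regular sheaf, and let $M_\cG$ be the kernel of the surjection $H^0(\cG)\otimes\cO_S\to\cG$.
The multiplication maps $H^0(\cG)\otimes H^0(\cO_S(s))\to H^0(\cG(s))$ are surjective.
Hence $M_\cG(s)$ has no higher cohomology for $s\geq t$, and $M_\cG(t+2)$ is $0$-regular.
Applying this twice gives an exact sequence
$$\cO_S(-b)^{\oplus n_2}\ra\cO_S(-t-2)^{\oplus n_1}\ra M_\cF\ra0 .$$
Tensor it with $\cF(b)$. Since $H^1(\cF(t+2))=H^2(\cF)=0$, we get $H^1(M_\cF\otimes\cF(b))=0$.
The kernel of $H^0(\cF)\otimes\cF(b)\to\cF\otimes\cF(b)$ is the quotient of $M_\cF\otimes\cF(b)$ by a subsheaf of finite length, so its $H^1$ vanishes too.
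Therefore
$$H^0(\cF)\otimes H^0(\cF(b))\ra H^0(\cF\otimes\cF(b))$$
is surjective.

The sheaf $\bigwedge^2\cF$ is a direct summand of $\cF\otimes\cF$.
It is supported on $Z$ and has length one at each point.
The induced surjection onto $H^0\bigl((\bigwedge^2\cF)(b)\bigr)$ sends $w\otimes v'$ to $\bigl((dw\wedge dv')(z)\bigr)_z$.
To finish, take $v=ws$, where $s\in H^0(\cO_S(b))$ vanishes nowhere on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pencils}(3)]
Take $c\geq(b+2)c_4$. By \eqref{eq:van} and Kodaira vanishing, $\cI_Z(L-bH)$ is $0$-regular, at $C$ and hence at all nearby points of $V$.
The tangent space of $V$ is $H^0(\cI_Z(L))$ modulo the equation $h$ of the curve.
In the direction $v$, a node $z$ moves with velocity $-\Hess_z(h)^{-1}dv(z)$.
Since $\cI_Z(L)$ is globally generated, each node moves in all directions.
Fix a nonzero holomorphic $2$-form $\omega$ on $S$. After moving $C$ in $V$, we may assume that $\omega$ vanishes at no node.

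Let $\Theta$ be the trace of $\omega$ over the nodes, a $2$-form on $V$. In local coordinates,
$$\Theta(v,v')=\sum_{z\in Z}\frac{\omega(z)}{\det\Hess_z(h)}\,(dv\wedge dv')(z).$$
By Lemma \ref{wedge}, $\Theta\neq0$.
By Mumford \cite{Mu}, the trace of $\omega$ over a family of zero-cycles extends holomorphically to any smooth projective model of the base, and it vanishes if all the cycles are rationally equivalent.
Both assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{moving}}
Let $S\to B$ be a fibration with connected fibres over a curve of positive genus.
Let $F$ be the class of a fibre and $\gamma$ its genus.
Choose two points of $B$ with smooth fibres, and a connected cover $B'\to B$ of degree $a$ which is simply branched over these two points and unramified elsewhere.
Such a cover exists: send both loops around the branch points to the same transposition, one standard generator of $\pi_1(B)$ to an $a$-cycle, and the other generators to the identity.

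The surface $S'=S\times_BB'$ is smooth and irreducible. Let $\pi\colon S'\to S$ be the projection.
The direct image of $\cO_{B'}$ on $B$ has rank $a$ and degree $-1$, so
$$K_{S'}\equiv\pi^*\Bigl(K+\frac2aF\Bigr),\qquad \chi(\cO_{S'})=a\chi(\cO_S)+\gamma-1 .$$
Put $L'=\pi^*(kH)$.
If $k_0$ is large, then $L'-K_{S'}-4\pi^*H$ is ample for all $k\geq k_0$ and all $a$.
So $L'$ has no higher cohomology, and it is very ample by Reider's theorem.
A general member $C'\in|L'|$ is smooth and connected.
It maps birationally to its image $C$, because a general member through a given point avoids the rest of its fibre under $\pi$.
The curve $C$ has class $akH$, and its geometric genus is given by
$$2g-2=ak^2H^2+ak\,K\cdot H+2k\,F\cdot H .$$
In particular $g\asymp ak^2$. By Riemann--Roch,
$$\dim|L'|=(g-1-K\cdot C)+a\chi(\cO_S)+\gamma-2-2k\,F\cdot H .$$
Since $\chi(\cO_S)\geq1$ and $a\geq k_0k$, this exceeds \eqref{eq:exp} by at least $a/2$ when $k_0$ is large.
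A curve on $S$ has finitely many lifts, so the curves $C$ form a family of dimension $\dim|L'|$.

Now let $B'$ vary in an irreducible family in which the two branch points move.
All the resulting curves $C$ lie in one component $W$, whose dimension is as claimed.

Suppose that $W$ lifts to a cover, and let $\bar S\to S$ be the finite morphism in its Stein factorization.
By specializing cycles on $\bar S$, every member of $W$ is the birational image of a curve in $\bar S$.
So for each of our surfaces $S'$, the preimage in $\bar S\times_SS'$ of a general $C'\in|L'|$ contains a curve birational to $C'$.
The morphism $\bar S\to S$ is flat, so every irreducible component of $\bar S\times_SS'$ dominates $S'$.
By Bertini's theorem, the preimage of $C'$ in each component is irreducible.
Hence some component is birational to $S'$, that is, $\CC(\bar S)$ embeds in $\CC(S')$ over $\CC(S)$.
Since $a$ is prime, the two fields are equal, and $\bar S\cong S'$ over $S$.
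This is impossible for two surfaces $S'$ with different branch loci. \qed

\begin{rem}
By Lemmas \ref{char} and \ref{sections}, the dimension of any component exceeds the expected one by at most $h^0(X,K)\ll d^2/g$.
In Theorem \ref{moving} we have $d^2/g\asymp a$, so these components have the largest possible excess up to a constant factor.
\end{rem}

\end{document}
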